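\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RS}{\widehat{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{thurston}{Thurston's theorem}
\theoremstyle{remark}
\newtheorem*{defn}{Definition}

\title{Classification of quadrature domains of maximal connectivity}
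\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and results}

In this paper we describe all smoothly bounded quadrature domains whose connectivity is as large as their node multiplicities allow. Lee and Makarov \cite{LM14} proved that such domains exist. We classify them up to deformation by plane graphs, parametrize the deformation classes, and count the classes by closed formulas.

\subsection{Quadrature domains}

Throughout, $\Omega\subset\RS$ is a domain bounded by finitely many disjoint \emph{non-singular} real analytic Jordan curves in $\CC$. Boundaries with cusps or double points are not treated here. The components of $\Omega^c$ are the \emph{holes} of $\Omega$, and their number is the connectivity.

We call $\Omega$ a \emph{quadrature domain} if there is a rational function $r$, with all its poles in $\Omega$, such that
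\[
\int_\Omega \varphi\,dA=\frac1{2i}\oint_{\partial\Omega}\varphi(z)\,r(z)\,dz
\]
for all $\varphi$ analytic in $\Omega$ and continuous on $\clos\Omega$. For a bounded domain (BQD) one normalizes $r(\infty)=0$; for an unbounded one (UQD) one tests only functions with $\varphi(\infty)=0$. The poles of $r$ are the \emph{nodes}. We write $\mu=(\mu_1,\dots,\mu_n)$ for their multiplicities and $d=\sum\mu_j$ for the \emph{order}. Equivalently, $\bar z$ extends from $\partial\Omega$ to a meromorphic \emph{Schwarz function} $S$ in $\Omega$; it has the same poles as $r$, see \cite[Lemma 3.1]{LM16}.

\subsection{Connectivity bounds}

By \cite{LM16}, the connectivity is at most
\begin{equation}\label{eq:k}
k=\begin{cases}
d+n-2&\text{for a UQD with a node at $\infty$},\\
\min(d+n-1,\,2d-2)&\text{for a UQD with finite nodes},\\
d+n-2&\text{for a BQD with some $\mu_j\ge3$},\\
\min(d+n-3,\,2d-4)&\text{for a BQD with all $\mu_j\le2$}.
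\end{cases}
\end{equation}
Here and below $d\ge2$ for UQDs and $d\ge3$ for BQDs. Theorems A and B of \cite{LM14} show that each bound is attained for every $\mu$.

We call a domain \emph{maximal} if its connectivity equals $k$. Fix one of the four cases and the multiplicities (including, in the first case, the multiplicity at $\infty$), and let $\cQ$ be the space of all maximal domains with these data. Nodes are not labelled. Convergence in $\cQ$ means Hausdorff convergence of the closures and of the complements. The connected components of $\cQ$ are the \emph{deformation classes}.

\subsection{Diagrams}

A \emph{diagram} is a finite connected graph $G\subset\RS$ with a vertex of degree $p\ge2$ at $\infty$, whose other vertices have degree $3$ (\emph{forks}) or $1$ (\emph{tips}). The edges at $\infty$ are \emph{arms} and the edges ending at tips are \emph{legs}. We require that the $p$ corners at $\infty$ lie in $p$ different faces, and that these unbounded faces have no tips. A face with $s-1$ tips has \emph{weight} $s$. If the bounded faces have weights $\nu=(\nu_1,\dots,\nu_m)$, $m\ge0$, then $G$ has \emph{type} $(p;\nu)$. By Euler's formula the number of forks is
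\[
\kappa=p-2+\sum_{i=1}^m(\nu_i+1).
\]
We assume $\kappa\ge1$ unless stated otherwise. Diagrams are considered up to orientation preserving homeomorphisms of $\CC$. A diagram is \emph{rooted} if one arm is distinguished. An \emph{axis} of a diagram with $p=4$ is a pair of opposite arms.

A \emph{cut} is a Jordan curve $\gamma\subset\CC$ which meets $G$ in one or two points, crossing an edge at each, such that the part of $G$ inside $\gamma$ is connected and contains a fork. The cut is \emph{bad} if none of the tips inside $\gamma$ belongs to a face met by $\gamma$.

\begin{defn}
A diagram is \emph{admissible} if it has no bad cuts, except, when $p=2$, those which cross both arms.
\end{defn}

For example, the admissible diagrams with $p\ge3$ and no tips are dual to the \emph{simple} triangulations of a $p$-gon, those without loops or multiple edges.

\subsection{Classification}

For a list $\nu$ of positive integers let $\aut\nu$ be the number of permutations of the indices that leave it unchanged, and put
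\[
\Pi(\nu)=\frac1{\aut\nu}\prod_i\binom{2\nu_i}{\nu_i-1}.
\]
We write $\mu\setminus\lambda$ for the list obtained from $\mu$ by deleting the entries of $\lambda$; a family of diagrams is omitted if this is impossible. The \emph{mass} of a set of combinatorial objects is their number, each being counted with weight $1/|\Aut|$. Our main results are the next two theorems.

\begin{mainthm}\label{thm:A}
The deformation classes of maximal UQDs with multiplicities $\mu$ are in one-to-one correspondence with the following objects.

{\rm(i)} If $\infty$ is a node of multiplicity $\mu_n$: the admissible diagrams of type $(\mu_n+1;\mu')$, where $\mu'=(\mu_1,\dots,\mu_{n-1})$. Their mass is
\[
\frac{\mu_n-1}{\mu_n+1}\binom{2\mu_n}{\mu_n}\frac{(2d+2n-5)!}{(2d+n-2)!}\,\Pi(\mu')\quad(\mu_n\ge2),
\qquad
\frac{(2d+2n-7)!}{(2d+n-4)!}\,\Pi(\mu')\quad(\mu_n=1).
\]
{\rm(ii)} If the nodes are finite and $n<d$: the admissible diagrams of the types $(s+1;\mu\setminus(s))$, $s\ge2$. Their mass is
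\[
\frac{(2d+2n-5)!}{(2d+n-2)!}\,\Pi(\mu)\sum_{j=1}^n\Big(1-\frac1{\mu_j}\Big).
\]
{\rm(iii)} If the nodes are finite and $n=d$: the simple triangulations of the oriented sphere with $d+1$ vertices. Their mass is
\[
\frac{(4d-7)!}{(d-1)!\,(3d-3)!}.
\]
\end{mainthm}

\begin{mainthm}\label{thm:B}
The deformation classes of maximal BQDs with multiplicities $\mu$ are in one-to-one correspondence with the following objects.

{\rm(i)} If some $\mu_j\ge3$: the rooted admissible diagrams of the types $(s;\mu\setminus(s))$, $s\ge3$. The number of classes is exactly
\[
\frac{(2d+2n-7)!}{(2d+n-4)!}\,\Pi(\mu)\sum_{j:\,\mu_j\ge3}\frac{(\mu_j+1)(\mu_j-2)}{2(2\mu_j-1)}.
\]
{\rm(ii)} If there are $n_1$ simple nodes, $n_2\ge1$ double nodes and no others: the admissible diagrams of type $(3;\mu\setminus(2,1))$, and those of type $(4;\mu\setminus(2,2))$ with a chosen axis. Their mass is
\[
\frac{(2d+2n-9)!}{(2d+n-5)!}\,\Pi(\mu)\,\frac{n_2(2n_1+5n_2-5)}4.
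\]
{\rm(iii)} If $n=d$: the admissible diagrams of type $(3;\mu\setminus(1,1,1))$. Their mass is
\[
\frac{2\,(4d-11)!}{(d-3)!\,(3d-6)!}.
\]
\end{mainthm}

All these numbers are positive, so the sharpness of \eqref{eq:k} follows; we do not use the construction in \cite{LM14}. As an example, the $10$-connected BQDs with three triple nodes fall into exactly $675$ classes.

Within a class the holes can be deformed independently. In Section \ref{sec:models} we define a space $\cM\cong\RR^3$ of univalent functions $z+a/z+b/z^2$, and similar explicit spaces $\cM_\lambda$. Let $\Aff$ be the group of maps $z\mapsto az+b$.

\begin{mainthm}\label{thm:C}
In all cases except {\rm A(iii)} there is a homeomorphism
\[
\cQ/\Aff\;\cong\;\bigsqcup_G\,\big(\cM^{\kappa}\times\cM_\lambda\big)/\Aut G .
\]
Here $G$ runs over the admissible diagrams of the listed types (without root or axis), and $\lambda$ is given by \eqref{eq:table}. In case {\rm A(i)} the factor $\cM_\lambda$ is absent, so each class is $\RR^{3k}/\Aut G$ modulo $\Aff$. In case {\rm B(i)} each class is $\RR^{3k-2}$ modulo $\Aff$.
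\end{mainthm}

Case A(iii) reduces to B(iii) by a M\"obius transformation.

One might also hope to strengthen \cite{LM14} by prescribing the positions of the nodes. In Section \ref{sec:nodes} we show that for BQDs this is impossible, for every $\mu$ with $n\ge8$ and already for $\mu=(3,3,3)$.

\subsection{Crofoot--Sarason maps}

An anti-rational map $f$ of degree at least two is a \emph{Crofoot--Sarason (CS) map of type $(p;\nu)$} if it has a pole of order $p-1$ at $\infty$, its finite poles have orders $\nu_1,\dots,\nu_m$, and every critical point other than a pole is simple and fixed. There are $\kappa$ such critical points. Existence is due to Geyer \cite{Ge} for polynomials and to Lee and Makarov \cite{LM14} in general.

\begin{mainthm}\label{thm:D}
Let $G_f$ be the union of the closed fixed internal rays of $f$. Then $f\mapsto G_f$ is a bijection from the affine conjugacy classes of CS maps of type $(p;\nu)$ onto the admissible diagrams of type $(p;\nu)$. It identifies the group of affine symmetries of $f$ with $\Aut G_f$.
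\end{mainthm}

\subsection{Earlier work}

Sharpness for simple nodes goes back to Sakai and Gustafsson \cite{Gu88}. Lazebnik, Makarov and Mukherjee \cite{LMM} classified by trees the simply connected one-node domains with the most singular points, as well as the CS polynomials. For $n=1$ our diagrams are their trees, and we recover their Catalan count.

Critically fixed anti-rational maps were classified by Lodge, Luo and Mukherjee \cite{LLM} and by Geyer and Hlushchanka \cite{GH}; see also \cite{LLMM}. This is essentially Theorem \ref{thm:D} when the finite poles are simple. We follow their strategy of combining the graph of fixed rays with Thurston's theorem. Multiple finite poles are critical points which are not fixed, and they produce the legs and bridges in our diagrams.

Rashmita and Mukherjee \cite{RM} refined the bounds of \cite{LM16} to take singular points into account. They also constructed extremal configurations in low degree by surgery, and announced a further study of such configurations. Lemma \ref{lem:three} is a version of their count of critical points. Surgery on Schwarz reflections comes from \cite{LM16}. Theorem \ref{thm:C} is modelled on Milnor's description of hyperbolic components \cite{Mi12}; compare \cite{LLM2}. For diagrams without tips our enumeration reduces to the formulas of Tutte \cite{Tu1} and Brown \cite{Br}.

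\subsection{Organization of the paper}

Admissible diagrams are counted in Section \ref{sec:count}, and Theorem \ref{thm:D} is proved in Section \ref{sec:CS}. Section \ref{sec:holes} describes the dynamics near the holes of a maximal domain and sets up the surgery. Theorems \ref{thm:A}--\ref{thm:C} are proved in Section \ref{sec:proofs}, and Section \ref{sec:nodes} concerns the positions of the nodes. We use standard facts on iteration \cite{Mi} and quasiconformal surgery \cite{BF}.

\section{Counting admissible diagrams}\label{sec:count}

\begin{thm}\label{thm:count}
The number $T(p;\nu)$ of rooted admissible diagrams of type $(p;\nu)$ is
\[
\frac{2\,(2p-3)!}{(p-1)!\,(p-3)!}\,\frac{(2\kappa-1)!}{(2\kappa-m+1)!}\,\Pi(\nu)\quad(p\ge3),
\qquad
\frac{2\,(2\kappa-3)!}{(2\kappa-m-1)!}\,\Pi(\nu)\quad(p=2).
\]
\end{thm}

\subsection{A recursion}

In this section we also allow the \emph{line}, the diagram with $p=2$ and no forks. Call a diagram \emph{good} if it has no bad cut at all. For $p\ge3$ this means admissible. For $p=2$ only the line is good.

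We note that \emph{the part of a face lying outside a cut is connected}. This is clear if the cut meets the face in at most one crosscut. Two crosscuts divide the face into three pieces, one of which borders both. Inside the cut, $G$ separates the two crosscuts. So this piece is outside and the other two are inside.

Suppose an edge $e$ separates two different unbounded faces $F,F'$. Draw a curve $\Lambda$ from $\infty$ to $\infty$ through $F$ and $F'$ which crosses $e$ at one point $x$. It \emph{splits} $G$ into two diagrams, in which the halves of $e$ are arms. Conversely, any two rooted diagrams can be joined in this way.

\begin{lemma}\label{lem:split}
$G$ is good if and only if both parts are good.
\end{lemma}

\begin{proof}
A bad cut of a part is a bad cut of $G$. Let $\gamma$ be a bad cut of $G$; we may assume $x\notin\gamma$. If $x$ is outside $\gamma$, we can draw $\Lambda$ outside $\gamma$, and $\gamma$ is a bad cut of one part. If $x$ is inside, then $\gamma$ passes through $F$ and $F'$, so these faces share a second edge $e'$. In the part containing $e'$, a curve through $F,F'$ crossing $e$ and $e'$ is a bad cut.
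\end{proof}

Give each bounded face of weight $s$ a variable $x_s$; it is enough to use finitely many of them. Let $W_q$ be the generating series of the rooted good diagrams with $q+2$ arms, so that $W_0=1$.

\begin{lemma}\label{lem:rec}
For $q\ge1$,
\begin{equation}\label{eq:rec}
W_q=\sum_{i+j=q-1}W_iW_j+\sum_{s\ge1}x_s\,(W_{q+s}-W_qW_s).
\end{equation}
The generating series of the rooted admissible diagrams with two arms and $\kappa\ge1$ is $\sum_s x_sW_s$.
\end{lemma}

\begin{proof}
Let the root arm separate the faces $F_-,F_+$ and end at the fork $v$. Let $F$ be the face at the third corner of $v$. If $F=F_\pm$, then an edge has an unbounded face on both sides, and there is a bad cut with one crossing. If $F$ is another unbounded face, split $G$ along the two other edges at $v$. By Lemma \ref{lem:split} this case gives the first sum.

Let $F$ be bounded, of weight $s$. Join its $s-1$ tips to $v$ by disjoint arcs in $F$, prolonging the legs, and contract the root arm to $\infty$. We obtain a diagram $G'$ with $q+s+2$ arms, rooted at the first new arm. Every rooted diagram with that many arms arises exactly once. Indeed, to go back one cuts $s-1$ consecutive arms into legs and joins their two neighbours at a new fork.

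A bad cut of $G'$ remains a bad cut of $G$, since the inverse operation can be performed near $\infty$. Conversely, if a bad cut of $G$ does not cross the root arm, then $v$ and the tips of $F$ are outside it. The arcs can be drawn outside it too, so it is a bad cut of $G'$. Finally, a bad cut crossing the root arm exists exactly when $F_-$ and $F_+$ share a second edge.

Thus $G$ is good if and only if $G'$ is good and has no edge between $F_-$ and $F_+$. In a good $G'$ such an edge is unique if it exists, and it splits $G'$ into good diagrams with $q+2$ and $s+2$ arms. This proves \eqref{eq:rec}.

Let $q=0$. If a bad cut crosses the root arm and an edge other than the second arm, then there is also a bad cut crossing that edge and the second arm. Hence $G$ is admissible if and only if $G'$ is good.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

The recursion determines the $W_q$, by induction on the degree in $x$ and then on $q$. It has the form of Tutte's equation for maps with even face degrees (cf.\ \cite{Tu2}), and we use the classical form of the solution of that equation. Put $c_s=\binom{2s}s$ and $w_s=\binom{2s}{s-1}=\frac s{s+1}c_s$. Define a power series $u$ and coefficients $a_s$ by
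\[
u=1+\sum_{s\ge1} w_sx_su^{2s+2},\qquad a_0=\frac1u+\sum_{s\ge1}c_sx_su^{2s},\qquad a_s=-x_s\quad(s\ge1),
\]
and set
\[
h(R)=\sum_{s\ge0}a_sc_sR^s,\qquad b(R)=h(R)+2Rh'(R),\qquad Y_q(R)=c_q\int_0^Rt^q\,b(t)\,dt.
\]
We claim that
\begin{equation}\label{eq:Y}
\sum_{s\ge0}a_sY_s=Rh(R)^2,\qquad \sum_{s\ge0}a_sY_{q+s}=\sum_{i+j=q-1}Y_iY_j\quad(q\ge1).
\end{equation}
The first identity holds because $hb=(Rh^2)'$. After differentiation in $R$, the second follows from
\[
\frac{c_{q+s}}{2(2s+1)c_s}
=4^{q-1}\frac{\prod_{l=1}^{q-1}(s+l+\frac12)}{\prod_{l=1}^{q}(s+l)}
=\sum_{i+j=q-1}\frac{c_ic_j}{s+i+1},
\]
which is a partial fraction expansion in $s$.

At $R=u^2$ we have $h=1/u$ and $Y_0=Rh-\sum w_sx_sR^{s+1}=1$. The first identity in \eqref{eq:Y} then gives $a_0=1+\sum x_sY_s$, and the second becomes \eqref{eq:rec}. Therefore $W_q=Y_q(u^2)$, and the series for two arms is $a_0-1$.

Let $E=\sum(s+1)x_s\,\partial/\partial x_s$ and $\theta=\sum s\,c_sx_su^{2s+1}$. From the definitions,
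\[
Eu=\frac{u\theta}{1-2\theta},\qquad b(u^2)=\frac{1-2\theta}u,\qquad (E-1)a_0=-\frac1u .
\]
Since $W_q=c_q\sum_{s\ge0}\frac{2s+1}{q+s+1}\,c_sa_su^{2(q+s+1)}$, we get for $q\ge1$
\[
(E+q)W_q=c_qu^{2q}\Big(b(u^2)\,(E+1)u^2+\frac{u^2}{q+1}(E-1)a_0\Big)=w_q\,u^{2q+1}.
\]
The operator $E$ multiplies $x_{\nu_1}\cdots x_{\nu_m}$ by $K=\sum(\nu_i+1)$. By Lagrange inversion, the coefficient of this monomial in $u^j$ is
\[
j\,\frac{(j+2K-1)!}{(j+2K-m)!}\,\Pi(\nu).
\]
For $p=q+2\ge3$ take $j=2q+1$ and divide by $q+K=\kappa$. For $p=2$ take $j=-1$ and divide by $K-1=\kappa-1$. \qed

\section{Crofoot--Sarason maps}\label{sec:CS}

The case $\kappa=1$ of Theorem \ref{thm:D} consists of the map $\bar z^2$ and the tripod. So we assume $\kappa\ge2$. Let $Z$ be the set consisting of $\infty$ and the forks.

\subsection{Reflections in a diagram}

\begin{defn}
A \emph{reflection} in $G$ is an orientation reversing branched covering $g$ of $\RS$ with the following properties. It is the identity on $G$. It has local degree $2$ at the forks and $p-1$ at $\infty$, and its other critical points are poles, i.e.\ preimages of $\infty$. Each bounded face contains exactly one pole, and the unbounded faces contain none.
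\end{defn}

Cutting the sphere along $G$ turns a face $F$ into a closed disc $\bar F$. Glue two copies of $\bar F$, the front and the back, into a sphere. Define a map $\Phi_F$ from this sphere to $\RS$ as the natural map on the front and as $g$ on the back. Since $g$ exchanges the two sides of each edge, $\Phi_F$ is a branched covering.

At a vertex, the local degrees of the maps $\Phi_F$ at all the corners add up to one plus the local degree of $g$. Hence the tips are simple critical points. The corners at the points of $Z$ are not critical; that is, $g$ maps each of them locally onto its complement. Since $\Phi_F$ has a single pole, the Riemann--Hurwitz formula gives
\begin{equation}\label{eq:weight}
1+\#\{\text{tips of }F\}=\deg\Phi_F=\begin{cases}\text{the order of the pole in $F$}&\text{if $F$ is bounded},\\ 1&\text{if $F$ is unbounded}.\end{cases}
\end{equation}
The components of $\Phi_F^{-1}(F)$ are called \emph{sheets}. One of them is the front.

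\begin{lemma}\label{lem:mono}
{\rm(i)} The other sheets can be labelled bijectively by the tips of $F$ so that the following holds. Let $\gamma\subset\CC$ be an oriented Jordan curve which avoids the vertices and meets $F$ in a single crosscut. Lift $\gamma$ by $\Phi_F$, starting on the front. If $\gamma$ encloses no tip of $F$, the lift is closed. Otherwise it ends on the sheet of the first enclosed tip, counted along $\partial\bar F$ from the forward end of the crosscut.

{\rm(ii)} Any two reflections in $G$ differ by precomposition with a homeomorphism isotopic to the identity relative to $G$.
\end{lemma}

\begin{proof}
Join a base point in $F$ to the tips $\tau_1,\dots,\tau_{s-1}$ by disjoint arcs in $F$. The monodromy of the corresponding loop around $\tau_i$ is a transposition that moves the front sheet $0$. These $s-1$ transpositions act transitively on $s$ sheets, so we can label the sheets to make them $(0\;i)$. The curve $\gamma$ is homotopic to the ordered product of the loops around the enclosed tips. The first factor sends $0$ to some $i$, and the others fix $i$. This proves (i).

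The monodromy does not depend on $g$. So the coverings $\Phi_F$ of two reflections are isomorphic by a map which is the identity on the front. Restrict these isomorphisms to the backs and apply Alexander's trick in each face.
\end{proof}

A \emph{bridge} of $F$ is an edge $e$ with $F$ on both sides; legs are bridges. Let $\gamma_e\subset F\cup e$ be a Jordan curve crossing $e$ once, and let $I(e)$ be the set of tips of $F$ inside it. They are consecutive along $\partial\bar F$. The parts of $G$ cut off by two bridges are nested or disjoint. If $G$ is admissible, then
\begin{equation}\label{eq:I}
\text{the sets $I(e)$ are non-empty and pairwise different.}
\end{equation}
Otherwise $\gamma_e$, or a curve around the part of $G$ between two nested bridges, would be a bad cut. In particular $\#I(e)\ge2$ unless $e$ is a leg, and unbounded faces have no bridges.

\begin{lemma}\label{lem:exist}
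Every admissible diagram has a reflection.
\end{lemma}

\begin{proof}
For a face $F$ of weight $s$, let $\Phi:\Sigma\to\RS$ be the covering of degree $s$ with monodromy $(0\;i)$ at $\tau_i$ and no other finite branch values. The product of these transpositions is an $s$-cycle, so $\Phi$ has one pole and $\Sigma$ is a sphere. The sheet $0$ extends to a continuous map $\iota:\bar F\to\Sigma$.

This map is injective. It separates the two sides of each point of a bridge $e$, because $I(e)\neq\emptyset$ and so the lift of $\gamma_e$ is not closed. Two corners of $F$ at one fork are adjacent across a bridge. Since $\Phi$ is unbranched over the fork, identifying them would identify the two sides of that bridge nearby.

So $\iota|_{\partial\bar F}$ extends to an orientation reversing homeomorphism $\iota^*$ of $\bar F$ onto the complementary closed disc. Put $g=\Phi\circ\iota^*$ on each face. Then $g$ is the identity on $G$ and exchanges the sides of each edge, so it is a branched covering. Summing over the corners as above shows that its local degrees at the vertices are the required ones.
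\end{proof}

\subsection{Obstructions}

Two branched coverings $g,f$ are \emph{equivalent} relative to $Z$ if $\phi_0\circ g=f\circ\phi_1$ for orientation preserving homeomorphisms $\phi_0,\phi_1$ isotopic relative to $Z$. A Jordan curve in $\RS\setminus Z$ is \emph{essential} if each side contains at least two points of $Z$. Given disjoint, pairwise non-isotopic essential curves $\gamma_i$, let $M_{ij}$ be the sum of $1/\deg(g^2|_\gamma)$ over the components $\gamma$ of $g^{-2}(\gamma_j)$ isotopic to $\gamma_i$. The family is an \emph{obstruction} for $g^2$ if $M$ has spectral radius at least $1$.

\begin{thurston}
Let $g$ be an orientation reversing branched covering of the sphere with a fixed critical point. Let $Z$ be a finite forward invariant set, $\#Z\ge3$, which contains the critical values. Then $g$ is equivalent to an anti-rational map if and only if $g^2$ has no obstruction. An equivalence between two such anti-rational maps is isotopic relative to $Z$ to a M\"obius conjugacy.
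\end{thurston}

For $g^2$ this is proved in \cite{DH93}, and in \cite{BCT} with marked points; the fixed critical point excludes the orbifold $(2,2,2,2)$. It follows for $g$ because the pullback map of $g$ on Teichm\"uller space must fix the unique fixed point of its square. See also \cite{GH}.

\begin{prop}\label{prop:obs}
Let $g$ be a reflection in $G$. Then $g^2$ has no obstruction if and only if $G$ is admissible.
\end{prop}

\begin{proof}
Suppose that $\gamma$ is a bad cut which violates admissibility. If $\gamma$ meets a face $F$, then it encloses no critical value of $\Phi_F$, so all its lifts are closed. A single crossing is therefore impossible: the lift to the front would be a crosscut with distinct ends.

So $\gamma$ consists of crosscuts $\alpha\subset F$ and $\beta\subset F'$. The closed lift under $\Phi_F$ which contains the front copy of $\alpha$ returns through the back. This gives a crosscut $\alpha'$ of $F$, with the same ends as $\alpha$, which $g$ maps homeomorphically onto $\beta$. Likewise there is $\beta'\subset F'$ mapped onto $\alpha$. The curve $\alpha'\cup\beta'$ is isotopic to $\gamma$ and covers it with degree one.

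It remains to see that $\gamma$ is essential. If it enclosed only one fork, then the third edge at that fork would end at an enclosed tip of $F$ or $F'$. If it enclosed all the forks, it would cross all the arms, which is the permitted exception. Hence $\{\gamma\}$ is an obstruction.

Conversely, let $G$ be admissible, and suppose $\{\gamma_i\}$ is an obstruction. We may assume that $M$ is irreducible. We count intersections, as in \cite{PT}. Isotope each $\gamma_i$ separately so that the number $n_i$ of its crossings with $G$ is minimal. Then $n_i\ge1$, the curve crosses no leg, and none of its arcs in a face has both ends on the same side of one edge.

Let $N_{ij}\ge M_{ij}$ be the number of components of $g^{-2}(\gamma_j)$ isotopic to $\gamma_i$. Since $g^{-2}(\gamma_j)\cap G=\gamma_j\cap G$,
\[
\sum_i n_iM_{ij}\le\sum_i n_iN_{ij}\le n_j .
\]
Pairing with a positive eigenvector of $M$ shows that equality holds throughout. Take $\gamma=\gamma_j$ with $n_j$ minimal. Then one component $\gamma''$ of $g^{-2}(\gamma)$ has degree one and contains all of $\gamma\cap G$. Thus $\gamma''\to g(\gamma'')\to\gamma$ are homeomorphisms which fix the crossing points.

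The graph obtained from $G$ by deleting $\infty$ and the arms is connected and contains all forks. So the essential curve $\gamma$ crosses an edge $e$ which is not an arm. Let $\alpha\subset F$ be the arc of $\gamma$ from this crossing to the next one, on an edge $e'$. Let $\alpha'$ and $\alpha''$ be the corresponding arcs of $g(\gamma'')$ and $\gamma''$. They are crosscuts of faces. Since $g$ exchanges sides, $\alpha''\subset F$ ends on the same sides of $e,e'$ as $\alpha$, while $\alpha'$ ends on the opposite sides and lies in some face $F'$.

\emph{Case $F\ne F'$.} Then $e\ne e'$ and neither is a bridge, so $\alpha\cup\alpha'$ is a cut. It has a closed lift under $\Phi_{F'}$, namely the two copies of $\alpha'$. By Lemma \ref{lem:mono} it encloses no tip of $F'$. In the same way $\alpha''\cup\alpha'$ encloses no tip of $F$. These two curves enclose the same vertices. So the cut is bad, and it is not the exception because $e$ is not an arm.

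\emph{Case $F=F'$.} Then $e,e'$ are bridges. Label each side of a bridge by the sheet that adjoins the front along it. By Lemma \ref{lem:mono} applied to $\gamma_e$, the sides of $e$ are labelled by the first and the last tip of $I(e)$. The back copy of $\alpha'$ lies in one sheet, and so does that of $\alpha''$. Therefore $I(e)$ and $I(e')$ have the same extreme tips. As one is then an interval in the other, they are equal, and $e=e'$ by \eqref{eq:I}. Since $e$ is not a leg, its sides have different labels. So $\alpha''$, and hence $\alpha$, has both ends on the same side of $e$.

Both cases are contradictory.
\end{proof}

\subsection{The diagram of a CS map}

Let $f$ be a CS map of type $(p;\nu)$; its degree is $\kappa-m+1$. It is postcritically finite, so each fixed point is critical or repelling. On the immediate basin of a fixed critical point of local degree $s$ it is conformally conjugate to $\bar z^s$ on $\DD$. The $s+1$ fixed internal rays land at repelling fixed points. At most two land at one point, because $f$ preserves each of them and reverses their cyclic order. We treat a common landing point in $\CC$ as an interior point of an edge of $G_f$.

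\begin{lemma}\label{lem:Gf}
$G_f$ is an admissible diagram of type $(p;\nu)$, and $f$ is equivalent to a reflection in $G_f$.
\end{lemma}

\begin{proof}
By the Lefschetz formula \cite[Lemma 6.1]{LM14}, the repelling fixed points outnumber the attracting ones by $\deg f-1=\kappa-m$. For $p\ge3$ there are $\kappa+1$ attracting points and $3\kappa+p$ rays. For $p=2$ there are $\kappa$ attracting points and $3\kappa$ rays. In both cases the Euler characteristic of $G_f$ is at most $2-m-p$. If $G_f$ has $c$ components, it therefore has at least $m+p+c-1$ faces.

At most $p$ faces have $\infty$ in their closure. Every other face $F$ contains a pole. To see this, let $O$ be the component of $\RS\setminus\partial F$ containing $\infty$. Some ray has $F$ on one side and $O$ on the other, so $f(F)$ meets $O$. Since $\partial f(F)\subset f(\partial F)=\partial F$, we get $f(F)\supset O$.

It follows that $c=1$, that there are $p$ unbounded faces, and that there are $m$ bounded faces with one pole each. In particular, if $p=2$ then two rays land at $\infty$. The map $f$ preserves each edge. Precomposing it with a homeomorphism isotopic to the identity relative to the vertices, we make it the identity on $G_f$. The derivation of \eqref{eq:weight} applies, and shows that the weights are the $\nu_i$ and that unbounded faces have no tips. Admissibility follows from Proposition \ref{prop:obs}.
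\end{proof}

\begin{lemma}\label{lem:recover}
If a reflection $g$ in $G$ is equivalent to a CS map $f$, by an equivalence fixing $\infty$, then $G$ is isomorphic to $G_f$.
\end{lemma}

\begin{proof}
We may assume $g=f\circ\phi$, with $\phi$ isotopic to the identity relative to $Z$. Let $\pi:\HH\to\RS\setminus Z$ be the universal covering, and $\tilde\phi$ the lift of $\phi$ that commutes with the deck group. A \emph{branch} of $g^{-1}$ is a continuous map $B:\HH\to\HH$ with $g\circ\pi\circ B=\pi$. Every local branch extends to $\HH$. The rule $B\mapsto\tilde\phi\circ B$ identifies the branches of $g^{-1}$ with those of $f^{-1}$, which are anti-holomorphic.

Let $\xi$ be a cusp over a vertex $v\in Z$ of degree $s+1$. Number the lifted half-edges at $\xi$ consecutively by $i\in\mathbb Z$. Since $g$ maps each corner at $v$ onto the union of the other $s$, its lifts near $\xi$ act on the half-edges by
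\[
i\mapsto(s+1)j-si,\qquad j\in\mathbb Z .
\]
Consecutive lifts differ by the generator of the stabilizer of $\xi$, and the $j$-th lift preserves only the $j$-th half-edge. The inverses of these lifts are the branches fixing $\xi$. The same description holds for $f$ and $G_f$. Matching the branches, we obtain a bijection between the half-edges of $G$ and of $G_f$ at $v$. It preserves cyclic order and does not depend on $\xi$.

Suppose a lifted edge of $G$ joins two cusps, and let $B$ be the branch which fixes it. Then $B'=\tilde\phi\circ B$ preserves lifted edges $l_1,l_2$ of $G_f$ issuing from these cusps. The $B'$-orbits on $l_i$ converge to a point $y_i$ lying over the repelling fixed point of that edge. Either $y_i\in\HH$ is an attracting fixed point of $B'$, or $p=2$ and $y_i$ is a cusp over $\infty$. By the Schwarz lemma, $y_1=y_2$. Hence $l_1=l_2$, because distinct lifted edges are disjoint in $\HH$ and $B'$ preserves only one of them at any cusp.

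So half-edges which are joined in $G$ are joined in $G_f$. Both diagrams have $\sum(\nu_i-1)$ legs, so legs correspond to legs. A connected plane graph is determined by the pairing and the cyclic orders of its half-edges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The map $f\mapsto G_f$ is defined by Lemma \ref{lem:Gf}. It is onto by Lemma \ref{lem:exist}, Proposition \ref{prop:obs}, Thurston's theorem and Lemma \ref{lem:recover}. By Lemma \ref{lem:mono}(ii), an isomorphism $G_f\to G_{f'}$ is an equivalence between $f$ and $f'$, so it agrees on $Z$ with an affine conjugacy. The two induce the same isomorphism of diagrams, because a non-trivial automorphism of a connected plane graph is a topological rotation and fixes at most two vertices. Likewise, an affine map is determined by its values on $Z$.
\end{proof}

\section{Holes of maximal domains}\label{sec:holes}

\subsection{Critical points}

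Let $\Omega$ be a quadrature domain. We extend the Schwarz reflection $\sigma=\bar S$ by the identity on the holes, which makes it a continuous self-map of $\RS$. Let $\eta$ be the involution of the Schottky double of $\Omega$. As in \cite{Gu83}, the map $\Phi$ equal to the identity on $\Omega$ and to $\sigma\circ\eta$ on the other half is meromorphic. Its poles are the mirror images of the nodes, with the same multiplicities, together with a simple pole at $\infty\in\Omega$ in the unbounded case. By our assumptions $D=\deg\Phi\ge3$.

Fix a \emph{base point} $v\notin\partial\Omega$; it is $\infty$ unless stated otherwise. A \emph{cluster} is a subset of $\Phi^{-1}(v)$ whose multiplicities add up to at least $3$, and which contains the point $v$ itself if $v\in\Omega$. Let $\ell\le3$ be the least number of points in a cluster.

Let $H$ be a hole. Choose a slightly larger smooth open disc $U_0\supset H$ with $\sigma(\clos U_0\setminus H)\subset\inte H$, whose boundary avoids the orbits of $v$ and of the critical values of $\Phi$. Let $U_j$ be the component of $\sigma^{-j}(U_0)$ containing $H$; then $\clos U_j\subset U_{j+1}$. The \emph{basin} $V=\bigcup U_j$ is the component containing $H$ of the set of points whose orbits reach $H$. The set
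\[
A_j=(U_j\setminus\inte H)\cup\eta(U_{j+1}\setminus H)
\]
is a component of $\Phi^{-1}(U_j)$, and $A=\bigcup A_j$ is a component of $\Phi^{-1}(V)$. We say that $H$ is \emph{tame of degree $s$} if all the $U_j$ are discs and $\Phi:A\to V$ has degree $s+1$.

\begin{lemma}\label{lem:three}
Let $b$ be the number of critical points of $\Phi$ in $A\setminus\Phi^{-1}(v)$, with multiplicity.

{\rm(i)} If $v\notin V$, then $b\ge3$. If $b=3$, then $H$ is tame of degree $2$.

{\rm(ii)} If $v\in V$, then $b\ge\ell$. If $b=\ell$, then $H$ is tame and $A\cap\Phi^{-1}(v)$ is a cluster of $\ell$ points.
\end{lemma}

\begin{proof}
Suppose that $U_j$ is a disc and $U_{j+1}$ has $1+e$ boundary curves. Then $A_j$ is planar with $2+e$ boundary curves, so $\Phi:A_j\to U_j$ has degree $\delta_j\ge2+e$. It has $\delta_j+e$ critical points. If $v\in U_j$, then $\#(A_j\cap\Phi^{-1}(v))+e$ of them do not lie over $v$.

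If $e\ge1$, this gives $b\ge4$ when $v\notin U_j$. When $v\in U_j$ it gives $b\ge\ell+1$, since $A_j\cap\Phi^{-1}(v)$ is a cluster.

Otherwise all the $U_j$ are discs. For large $j$ the degree $\delta_j$ is a constant $\delta$, the annulus $A_j$ contains all critical points in $A$, and
\begin{equation}\label{eq:cover}
\sigma:V\setminus U_{j+1}\to V\setminus U_j\quad\text{is a covering of degree }\delta-1.
\end{equation}
If $\delta=2$, the annuli $U_{j+1}\setminus\clos U_j$ have equal moduli, so $V$ is the sphere minus a point. Then $\Phi^{-1}(V)$ is connected and $D=2$, which is excluded. Hence $\delta\ge3$. In case (i) we have $b=\delta$. In case (ii), $b$ is the size of the cluster $A\cap\Phi^{-1}(v)$.
\end{proof}

We call $H$ \emph{ordinary} if equality holds in (i), and \emph{special} if it holds in (ii). The \emph{signature} $\lambda$ of a special hole is the list of multiplicities in its cluster, with the entry for $v\in\Omega$ underlined.

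Now let $\Omega$ be maximal, and not in case A(iii). The double has genus $k-1$. If $\Phi$ has $N$ distinct poles, it has $2k+D+N-4$ other critical points. Here $D+N$ is $d+n$ for a BQD and $d+n+2$ for a UQD. The sets $A$ of different holes are disjoint.

In case A(i) the point $\infty$ is fixed, so it lies in no basin. The number of critical points is $3k$, and all holes are ordinary. In the remaining cases $k=D+N-1-\ell$, so the number is $3(k-1)+\ell$. The point $\infty$ lies in a basin: this is clear for a BQD, and is forced by $\ell=2$ in case A(ii). So one hole is special and the others are ordinary. The possible signatures are
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
\text{case}&\text{A(ii)}&\text{B(i)}&\text{B(ii)}&\text{B(iii)}\\ \hline
\lambda&(\underline1,s),\ s\ge2&(s),\ s\ge3&(2,1)\text{ or }(2,2)&(1,1,1)
\end{array}
\end{equation}
We put $p=\sum\lambda_i$. The special hole has degree $p-1$, and in each case $p$ determines $\lambda$. The count also shows, in all cases, that
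\begin{equation}\label{eq:nocrit}
\text{every critical point of $\sigma$ outside the basins is a node.}
\end{equation}

\subsection{Models}\label{sec:models}

Consider the functions
\[
P(z)=z+b_0+\frac{b_1}z+\dots+\frac{b_s}{z^s},\qquad b_s>0,
\]
which are univalent in a neighbourhood of $\{|z|\ge1\}$. The domain $P(\{|z|>1\})$ is a UQD with one hole and a single node at $\infty$, and for it $\Phi=P$. Let $\cM$ be the space of such functions with $s=2$ and $b_0=0$. For $\lambda$ in \eqref{eq:table}, let $\cM_\lambda$ be the space of such functions of the form
\[
P(z)=z^{1-p}\prod_{i=1}^{\ell}(z-a_i)^{\lambda_i},
\]
where the $a_i$ are distinct, $|a_1|>1$ if $\lambda_1$ is underlined, and $|a_i|<1$ otherwise. For $\cM_\lambda$ the base point is $0$. The elements of $\cM$ and $\cM_\lambda$ are the \emph{models}.

A model in $\cM$ has three critical points besides its pole, so its hole is ordinary. A model in $\cM_\lambda$ has $\ell$ critical points besides its zeros and poles, and $P^{-1}(0)$ is the only cluster. Moreover $0\in V$: this is clear if $0$ is in the hole, and otherwise follows from $\ell=2$. By Lemma \ref{lem:three} the hole is special, of signature $\lambda$.

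\begin{lemma}\label{lem:models}
$\cM$ is homeomorphic to $\RR^3$. The space $\cM_\lambda$ has $\gcd(\lambda)$ components. They are path connected, and are permuted cyclically by the rotation $P(z)\mapsto\omega^{-1}P(\omega z)$, $\omega=e^{2\pi i/p}$. For $\lambda=(s)$ they are open intervals.
\end{lemma}

\begin{proof}
The scaling $P(z)\mapsto tP(z/t)$, $0<t\le1$, preserves univalence, and creates it for small $t$. Thus $\cM$ is an open subset of $\CC\times(0,\infty)$ which meets each scaling orbit in a non-empty initial interval. Hence it is a cell.

Suppose no entry of $\lambda$ is underlined. The scaling is $a_i\mapsto ta_i$, so $\cM_\lambda$ has the same components as the set of all distinct $a_i$ with $\prod(-a_i)^{\lambda_i}>0$. The diagonals have codimension two in this set. With $q=\gcd(\lambda)$, its components are therefore distinguished by the $q$ possible arguments of $\prod(-a_i)^{\lambda_i/q}$. The rotation changes this argument by $2\pi/q$.

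Let $\lambda=(\underline1,s)$. The coefficients $b_1,\dots,b_s$ are $O(|a_1a_2|)$ when $a_1a_2$ is small. So for small $\epsilon$ the connected set
\[
|a_1|>1,\qquad 0<|a_1a_2|<\epsilon,\qquad (-a_1)(-a_2)^s>0
\]
lies in $\cM_\lambda$. We join an arbitrary $P\in\cM_\lambda$ to it. The two critical points other than $0,a_2$ are the roots of $z^2+(s-1)a_2z-sa_1a_2$. Take a thin annulus $C=\{\rho<|z|<1\}$ which surrounds them and $a_2$, and which $P$ maps univalently into the hole.

Stretch the conformal structure of $P(C)$ so that its modulus is multiplied by $t\ge1$. Pull this structure back by the iterates of $\sigma$, and keep the standard one elsewhere. Its pullback by $P$ is invariant under $1/\bar z$. Straighten both structures by maps $h_t$ and $\tilde h_t$ which fix $0$ and $\infty$, with $\tilde h_t$ commuting with $1/\bar z$. Suitably normalized, $h_t\circ P\circ\tilde h_t^{-1}$ is a path in $\cM_\lambda$. As $t\to\infty$, the modulus of $\tilde h_t(C)$ tends to infinity, so the two critical points tend to $0$. Hence $a_1a_2\to0$.
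\end{proof}

\subsection{Charts}

Let $H$ be an ordinary or special hole of degree $s$. A \emph{chart} is a quasiconformal homeomorphism $\psi:\DD\to V$ such that $\psi(\bar z^s)=\sigma(\psi(z))$ for $|z|$ close to $1$, and $\psi(0)=v$ if $H$ is special.

\begin{lemma}\label{lem:charts}
{\rm(i)} Charts exist. For two charts, $\psi^{-1}\circ\psi'$ extends to the unit circle as a rotation by an $(s+1)$-st root of unity.

{\rm(ii)} Let $\Omega_t\to\Omega$ be a sequence in $\cQ$ (not in case {\rm A(iii)}) or in a space of models, and let $H_t\to H$ be corresponding holes. For large $t$ they have the same kind and degree. There are uniformly quasiconformal charts $\psi_t$ which converge locally uniformly to a chart of $H$, with Beltrami coefficients converging almost everywhere.
\end{lemma}

\begin{proof}
(i) Take $j$ so large that \eqref{eq:cover} holds, and that $v\in U_j$ if $H$ is special. Write $U=U_j$ and $U'=U_{j+1}$. Choose an orientation preserving diffeomorphism from $\{|z|=2^{-s}\}$ to $\partial U$, and lift it to a map from $\{|z|=\frac12\}$ to $\partial U'$. Extend these to a diffeomorphism $\{|z|\le\frac12\}\to\clos U'$, with $\psi(0)=v$ if required. Successive lifts by \eqref{eq:cover} extend it to $\DD$ without increasing the dilatation.

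The boundary map of $\psi^{-1}\circ\psi'$ commutes with $\bar z^s$. After a rotation it fixes the $s+1$ fixed points. It then fixes all their iterated preimages, which are dense.

(ii) Let $C_E(z)=\frac1\pi\int_E(z-w)^{-1}dA(w)$. By \cite[Lemma 3.1]{LM16}, we have $\bar\sigma=r+C_{\Omega^c}$ for a UQD and $\bar\sigma=r+\bar z-C_\Omega$ for a BQD. These identities extend to the holes by the maximum principle. The Cauchy transforms converge uniformly, so $r_t\to r$ on a disc in $H$. The degrees are equal, so $r_t\to r$ on the sphere. Hence $\sigma_t\to\sigma$ uniformly in the spherical metric.

For large $t$ we have $\sigma_t(\partial U_0)\subset H_t$ and $\sigma_t(U_0)\subset U_0$. Each component of $\sigma_t^{-1}(\Omega_t)$ is mapped onto $\Omega_t$, so none of them meets $U_0$. Thus $\sigma_t(U_0)\subset H_t$. It follows that any given compact subset of $V$ lies in $V_t$ for large $t$. In particular a special hole stays special, and so ordinary holes stay ordinary.

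A component of $\sigma_t^{-1}(\partial U)$ converges smoothly to $\partial U'$. It bounds a disc $U'_t$ with $\sigma_t(U_t')\subset U$. So $\Phi_t$ maps the annulus $(U\setminus\inte H_t)\cup\eta(U'_t\setminus H_t)$ onto $U$ with degree $s+1$. This is the full degree over $V_t$. For an ordinary hole that is clear. For a special hole the annulus contains a cluster, which by minimality is the whole cluster of $H_t$. Therefore \eqref{eq:cover} holds for $\sigma_t$ with $U$ and $U'_t$. Now carry out the construction in (i) with $\psi_t\to\psi$ in $C^1$ on $\{|z|\le\frac12\}$.
\end{proof}

A \emph{marking} of $H$ is a class of charts for which the rotation in (i) is trivial. There are $s+1$ markings. Two marked holes are \emph{isomorphic} if a conformal conjugacy between their basins carries one marking to the other.

\subsection{Surgery}

\emph{Filling the holes.} Choose a chart for every hole of $\Omega$. Put $g=\psi\circ\bar z^s\circ\psi^{-1}$ on each basin and $g=\sigma$ elsewhere. This changes $\sigma$ only on compact subsets of the basins. Transport the standard conformal structure to each basin by $\psi$. Pull it back to the preimages of the basins by the first entry map, and keep the standard structure elsewhere. The result is $g$-invariant and has bounded dilatation. If $h$ straightens it and fixes $\infty$, then $f=h\circ g\circ h^{-1}$ is anti-rational.

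If $\Omega$ is maximal, then by \eqref{eq:nocrit} $f$ is a CS map of one of the types in Theorems \ref{thm:A} and \ref{thm:B}. Its finite fixed critical points come from the ordinary holes. Its finite poles are the finite nodes outside the special basin.

\emph{Inserting holes.} Let $f$ be a CS map or $\bar z^s$, and choose some of its fixed critical points $c$. Let $\beta_c:O_c\to\DD$ be a B\"ottcher map of the immediate basin. For each $c$ take a hole of the same degree, with reflection $\sigma_c$ and chart $\psi_c$; at $c=\infty$ we only use special holes. Set $\chi_c=\psi_c\circ\beta_c$, and replace $f$ on $O_c$ by $\chi_c^{-1}\circ\sigma_c\circ\chi_c$.

Pull the standard structure back by $\chi_c$, spread it as before, and straighten it by a map $h$ fixing $\infty$. Each $h\circ\chi_c^{-1}$ is conformal. So the new map is the identity on finitely many disjoint closed discs with analytic boundaries, and is anti-meromorphic outside them. Their complement is a quadrature domain. Its holes, with the charts $h\circ\beta_c^{-1}$, are isomorphic to the inserted ones. With corresponding charts, the two operations are inverse to each other.

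\begin{lemma}\label{lem:indep}
Up to affine maps, the results of both operations depend only on the markings, and not on the charts.
\end{lemma}

\begin{proof}
Work in the plane of $f$. A change of chart within a marking gives a quasiconformal self-map $\theta$ of $O_c$ which is the identity on the ideal boundary, and which fixes $c$ if the hole is special. On any other component of the basin of $c$, the first entry map to $O_c$ is branched at most over $c$, and is unbranched if $c\ne\infty$. So $\theta$ lifts to that component, with identity boundary values and the same dilatation. Extend $\theta$ by the identity to the rest of the sphere.

Each piece moves points by a uniformly bounded hyperbolic distance, so $\theta$ is a homeomorphism. By the Bers--Rickman lemma \cite[Lemma 2]{DH85} it is quasiconformal, and $\bar\partial\theta=0$ almost everywhere outside these components. It conjugates one modified map to the other and carries one invariant structure to the other. After straightening it is therefore affine.
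\end{proof}

Filling the hole of a model gives a map with two totally ramified fixed points, that is, $\bar z^s$. Thus every chart of a model extends to a quasiconformal map of the sphere, conformal outside $\clos\DD$, where it conjugates $\bar z^s$ to $\sigma$. If $\psi(z)\sim\alpha z$ at $\infty$, then $\alpha=b_s\bar\alpha^s$, so $\alpha/|\alpha|$ is an $(s+1)$-st root of unity. Exactly one marking has $\alpha>0$, and we always equip the model with it. It varies continuously: for charts as in Lemma \ref{lem:charts}(ii) the extensions converge, so $\alpha/|\alpha|$ is eventually constant.

\begin{lemma}\label{lem:model}
Every marked hole of a domain in $\cQ$ (not in case {\rm A(iii)}) is isomorphic to exactly one model. Changing the marking replaces the model $P$ by $\omega^{-1}P(\omega z)$, $\omega^{s+1}=1$. For the charts of Lemma \ref{lem:charts}(ii), the models converge.
\end{lemma}

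\begin{proof}
Insert the hole into $\bar z^s$ at $0$, with $h(0)=0$ and $h(z)\sim\alpha z$, $\alpha>0$. We get a simply connected UQD whose only node is $\infty$, of multiplicity $s$. Its Riemann map extends rationally by $P(z)=\sigma(P(1/\bar z))$. After a positive dilation, and a translation in the ordinary case, $P$ is a model and $h|_\DD$ represents its marking.

By Lemma \ref{lem:indep}, $P$ depends only on the isomorphism class of the marked hole. Applied to a model, the procedure returns that model. This proves uniqueness. The effect of a rotation is immediate. Convergence follows from the continuous dependence of $h$ on its Beltrami coefficient.
\end{proof}

\section{Proof of the classification results}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:C}}

For each admissible $G$ of a listed type, fix a CS map $f_G$ with diagram $G$, and fix its B\"ottcher maps. Let $X_G=\cM^\kappa\times\cM_\lambda$, without the last factor in case A(i). Given $\mathbf P\in X_G$, insert the ordinary models at the forks and the special model at $\infty$. The nodes of the resulting domain come from the finite poles of $f_G$ and from the signature $\lambda$, or in case A(i) from the pole at $\infty$. So their multiplicities are $\mu$. The connectivity is $\kappa+1$, or $\kappa$ in case A(i), and this equals $k$. We obtain a map
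\[
\Theta:\bigsqcup_G X_G\to\cQ/\Aff .
\]
It is well defined by Lemma \ref{lem:indep} and continuous by Lemma \ref{lem:charts}(ii).

\emph{$\Theta$ is onto.} Fill the holes of $\Omega\in\cQ$. By Theorem \ref{thm:D} we may assume that the result is some $f_G$. Rotate the charts so that they correspond to the chosen B\"ottcher maps. Then $\Omega$ is obtained by inserting its own marked holes into $f_G$. By Lemma \ref{lem:model} these can be replaced by models.

\emph{Fibres.} A symmetry $L$ of $f_G$ permutes the fixed critical points, and each $\beta_{L(c)}\circ L\circ\beta_c^{-1}$ is a rotation. So $\Aut G$ acts on $X_G$ by permuting and rotating the factors, and $\Theta$ is invariant.

Conversely, suppose $\mathbf P\in X_G$ and $\mathbf P'\in X_{G'}$ give the same domain. They provide two systems of charts on its holes, and filling along these returns $f_G$ and $f_{G'}$. Rotating a chart does not change the filling. By Lemma \ref{lem:indep} there is an affine conjugacy $L$ from $f_G$ to $f_{G'}$, which matches critical points coming from the same hole and is compatible with the boundary values of the charts. Thus $G=G'$, and $\mathbf P'=L\cdot\mathbf P$ by Lemma \ref{lem:model}.

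\emph{$\Theta$ is closed.} The group $\Aff$ acts properly on $\cQ$, so the quotient is Hausdorff. Let $\Theta(\mathbf P_t)$ converge, and choose representatives $\Omega_t\to\Omega$. The entries of $\mathbf P_t$ are the models of the holes of $\Omega_t$, in some order and with some markings. There are finitely many choices for $G$, the order and the markings. By Lemmas \ref{lem:charts}(ii) and \ref{lem:model}, a subsequence of $\mathbf P_t$ converges.

Hence $\Theta$ induces the stated homeomorphism. The last two assertions of the theorem follow from Lemma \ref{lem:models}; in case B(i) the group $\Aut G$ permutes the $p$ intervals of $\cM_\lambda$ freely. \qed

\subsection{Proof of Theorems \ref{thm:A}(i),(ii) and \ref{thm:B}}

Since $\Aff$ is connected, the deformation classes correspond to the components of $\cQ/\Aff$. They are path connected, because paths in $X_G$ lift to $\cQ$ by normalizing the straightening maps.

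Let $q=\gcd(\lambda)$, with $q=1$ in case A(i). An automorphism of $G$ which advances the arms by $j$ steps shifts the $q$ components of $\cM_\lambda$ by $j$ steps. So the classes correspond to diagrams with a chosen residue class of arms modulo $q$. By \eqref{eq:table}, this choice is a root in case B(i), an axis for $\lambda=(2,2)$, and vacuous otherwise.

The mass of these objects of type $(p;\nu)$ is $\frac qp\,T(p;\nu)$. The stated formulas now follow from Theorem \ref{thm:count}, with
\[
\begin{array}{c|c|c|c|c}
\text{case}&\text{A(i), A(ii)}&\text{B(i)}&\text{B(ii)}&\text{B(iii)}\\ \hline
\kappa&d+n-2&d+n-3&d+n-4&2d-5\\
m&n-1&n-1&n-2&d-3
\end{array}
\]
and with the relation $\Pi(\mu\setminus(s))=\Pi(\mu)\,\#\{j:\mu_j=s\}\big/\binom{2s}{s-1}$. \qed

\subsection{Proof of Theorem \ref{thm:A}(iii)}

Here $D=d+1$ and $k=2D-4$. Choose a regular value $w$ of $\Phi$ in the interior of a hole, and send it to $\infty$ by a M\"obius map. Schwarz reflections transform by conjugation, so we obtain a maximal BQD with $D$ simple nodes. Its diagram has three arms and no tips. Regarded as a graph on the sphere with no distinguished vertex, it is dual to a simple triangulation with $D$ vertices.

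The filled map has no critical points besides the fixed ones. So the proof of Lemma \ref{lem:indep} works without the condition $\psi(0)=v$, and the triangulation does not depend on $w$. By Theorem \ref{thm:B}(iii) it is locally constant on $\cQ$. Every triangulation occurs: in a corresponding BQD, send to $\infty$ any point of the domain which is neither a critical value of $\Phi$ nor a fixed point of $\sigma$. Only finitely many points are excluded, because the fixed points in the domain are fixed points of the filled map.

Suppose two domains have the same triangulation. Choose the points $w$ in corresponding holes. By Theorem \ref{thm:B}(iii), the two BQDs are joined by a path $\Omega_t$, $0\le t\le1$. The pairs $(t,z)$ with $z\in\Omega_t$ not excluded form an open subset of $[0,1]\times\CC$ with non-empty connected fibres. So the original positions of $\infty$ can be joined by a path $z_t\in\Omega_t$ of such points. The images of $\Omega_t$ under $1/(z-z_t)$ form a path in $\cQ$, which joins affine copies of the two domains.

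The dual graph has $6d-6$ half-edges, so the mass is $T(3;\nu)/(6d-6)$, where $\nu$ consists of $d-2$ ones. This is the stated number. \qed

\section{Positions of the nodes}\label{sec:nodes}

\begin{prop}
Let $\Omega$ be a maximal BQD with signature $\lambda$ and $p=\sum\lambda_i$. Let $z_1,\dots,z_\ell$ be the nodes in the basin of the unbounded hole, and suppose that the set $K$ of the other nodes is non-empty. Then for some $i$,
\[
\dist(z_i,K)\ge\frac{(\rho-1)^2}{4\rho}\,\diam K,\qquad \rho=\Big(\cos\frac\pi p\Big)^{-\lambda_i}.
\]
\end{prop}

\begin{proof}
The Green functions of the disc $V$ and of the annulus $A$ satisfy
\[
g_V(\Phi(\cdot),\infty)=\sum_i\lambda_i\,g_A(\cdot,\eta z_i).
\]
Let $\omega_i$ be the harmonic measure at $\eta z_i$ of the end of $A$ which lies in $\Omega$. By symmetry $\omega_i<\frac12$. Near that end $\Phi$ is the identity, so comparing fluxes gives $\sum\lambda_i\omega_i=1$. Choose $i$ with $\omega_i\ge1/p$.

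In the covering strip $\{0<\operatorname{Im}\zeta<\pi\}$ of $A$, the points $\eta z_i$ and $z_i$ have lifts on one vertical line, at heights $\pi\omega_i$ and $\pi-\pi\omega_i$. The Green function of the strip at these two points is $-\log\cos\pi\omega_i$, and that of $A$ is larger. Hence $g_V(z_i,\infty)\ge\log\rho$.

Let $c$ be the logarithmic capacity of the continuum $V^c\supset K$. Then $\diam V^c\le4c$, and the Koebe growth theorem gives $\dist(z_i,V^c)\ge c\,(\rho-1)^2/\rho$.
\end{proof}

{\bf Examples.} (i) For $\mu=(3,3,3)$ we have $\rho=8$, and the constant is $49/32>1$. So the nodes of a maximal BQD never form an equilateral triangle.

(ii) Let $\mu$ be any partition with $n\ge8$. Place at least four nodes within distance $\epsilon$ of $0$, and the others, at least four, within distance $\epsilon$ of $1$. Since $\ell\le3$, the set $K$ meets both groups. Then $\dist(z_i,K)\le2\epsilon$ and $\diam K\ge1-2\epsilon$, while the constant is bounded below in terms of $d$. For small $\epsilon$ no maximal BQD has these nodes.

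\end{document}
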